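# Recognizing a Lie Group from its Representation Degrees

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** A compact group with the same representation degrees as a compact connected semisimple Lie group $G$ is a connected Lie group, and we determine all the groups which occur. If $G$ is almost simple, simply connected, or adjoint, only $G$ occurs. In general, there are coincidences which Gassmann's construction does not explain.

## 0. Introduction

Let $r_n(H)$ denote the number of irreducible representations of degree $n$ of a compact Hausdorff group $H$. When these numbers are finite, they are recorded by Witten's zeta-function [19],
$$\zeta_H(s)=\sum_n r_n(H)\,n^{-s}.$$
Larsen [14] asked how much of a group this series remembers. He proved that two connected semisimple Lie groups with the same zeta-function have the same Lie algebra, and he adapted an idea of Gassmann to show that they need not be isomorphic.

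This leaves two questions. Exactly when are the zeta-functions of two such groups equal? And can the same series belong to a group which is disconnected, or is not a Lie group at all? The second question is a compact form of Brauer's problem [4] of recognizing a finite group from its complex group algebra. Finite quasisimple groups are recognized among all finite groups, by work of Tong-Viet and others completed in [1], while almost simple groups need not be [2].

We answer both questions. Our main theorem (Theorem 4.2) says that *if $G$ is a compact Lie group with semisimple identity component and $H$ is any compact group with $\zeta_H=\zeta_G$, then $H$ is a Lie group with the same Lie algebra as $G$, and $H$ is connected if $G$ is.* For connected $G$, we list all such $H$ by means of an explicit polynomial identity (Theorem 4.3). In particular, *a compact connected semisimple Lie group which is almost simple, simply connected, or adjoint is determined among all compact groups by its representation degrees.* It is therefore determined among all locally compact groups by its von Neumann algebra.

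The rate of growth of $r_n$ cannot separate Lie groups from profinite groups, since products of finite simple groups realize every positive abscissa of convergence [10], [12]. Like Larsen, we look at degrees divisible by a large prime $p$ and regard them as values at $p$ of his Weyl polynomials. We also use the derivation $\partial_p$ which multiplies $n^{-s}$ by $\operatorname{ord}_p n$, a standard tool for proving independence of Dirichlet series [18]. The Leibniz rule then lets us remove simple factors one at a time. The decomposition of $\zeta_H$ needed for this is given in §1, and the degrees at which we compare coefficients are constructed in §2.

The main difficulty is that $\partial_p\zeta_H$ contains an unknown contribution from the profinite part of $H$. In §3 we show that this contribution cannot imitate a simple Lie factor. Weyl's formula bounds $r_n$ by a power of the number of divisors of $n$. Under this bound, the degrees in question must come from large alternating composition factors, and there are too few of these to supply them all. Bounded multiplicities of degrees were studied by Moretó [16] and Craven [6]; here the multiplicities may be unbounded. Only §3 uses the classification of finite simple groups, and it is not needed if $H$ is known to be a Lie group. The proof is assembled in §4, with the help of the $p$-adic evaluation at $s=-2$ introduced in [9].

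In §5 we show that Gassmann's condition is necessary as well as sufficient for most Lie algebras, but not for all. We also show that the Lie hypothesis on $G$ is essential, by constructing a non-trivial connected compact group with the zeta-function of a profinite group.

## 1. Decomposing the zeta-function

Dirichlet series are formal, with rational coefficients, and $t=2^{-s}$. For odd $p$, the derivation $\partial_p$ kills $\mathbb Q[[t]]$. We write $\tau(n)$ for the number of divisors of $n$, so that $\tau(ab)\le\tau(a)\tau(b)$ and $\tau(n)=n^{o(1)}$. A *degree* of a group means the degree of an irreducible representation.

Let $R$ be an irreducible root system with weight lattice $\Lambda_R$, and let $\Omega_R=\Lambda_R/\mathbb ZR$. Weyl's formula reads
$$\dim V_\lambda=D(\lambda+\rho),\qquad D(x)=\prod_{\alpha\in R^+}\frac{\alpha^\vee(x)}{\alpha^\vee(\rho)}.$$
For $c\in\Omega_R$, let $\zeta_{R,c}$ be the sum of $(\dim V_\lambda)^{-s}$ over dominant weights in the class $c$. With the conventions $B_1=C_1=A_1$ and $B_2=C_2$, we have
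$$\zeta_{R,\gamma c}=\zeta_{R,c},\qquad \zeta_{B_n,1}=t^n(\zeta_{C_n,0}+\zeta_{C_n,1})\tag{1.1}$$
for all diagram automorphisms $\gamma$ and all $n\ge1$. To see the second identity, note that $\lambda+\rho$ runs over the integer vectors $x_1>\dots>x_n>0$ on both sides. The two polynomials $D$ are proportional, and their values at $(n,\dots,1)$ are $2^n$ and $1$.

Choose one pair $(R,c)$ from each orbit of diagram automorphisms, and discard the pairs $(B_n,1)$. We call the remaining pairs *basic* and introduce an indeterminate $z_b$ for each basic pair $b$. For the other pairs, $z_{R,c}$ is defined by imposing (1.1) with $z$ in place of $\zeta$. In particular,
$$z_{A_1,1}=\frac{t}{1-t}\,z_{A_1,0},\qquad z_{B_2,1}=\frac{t^2}{1-t^2}\,z_{B_2,0}.$$
Each $z_{R,c}$ is a non-zero linear form in the $z_b$ with coefficients in $\mathbb N[[t]]$, and $\zeta_{R,c}$ is the same linear form in the $\zeta_b$.

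**Definition 1.1:** *A compact group $H$ is* **tame** *if there exists $K$ such that $r_n(H)\le K\tau(n)^K$ for all $n$.*

For a tame group and all its quotients,
$$\#\{V\text{ irreducible}:\ \dim V\mid M\}\le K\tau(M)^{K+1}.\tag{1.2}$$
Suppose $N\subset H$ is open and normal of index $b$, and the irreducible representation $V$ of $H$ lies over the irreducible representation $W$ of $N$. By Clifford theory, $\dim W\mid\dim V\mid b\dim W$, and each of $V$, $W$ determines the other up to at most $b$ choices. Thus $H$ is tame if and only if $N$ is.

**Lemma 1.2:** *A compact Lie group with semisimple identity component is tame. The identity component of any tame group is a semisimple Lie group, possibly trivial.*

*Proof:* If $\dim V_\lambda=n$, the coordinates of $\lambda+\rho$ in the basis of fundamental weights divide $n\prod_{\alpha>0}\alpha^\vee(\rho)$. This gives the first assertion.

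Let $\bar H$ be a Lie quotient of a tame group $H$, with $b$ components. Then $\bar H^\circ$ has finitely many linear characters, so it is semisimple, say with $m$ simple factors. The weights $\sum(3^{a_i}-1)\rho_i$ lie in the root lattice and give the degrees $3^{\sum a_i|R_i^+|}$. Hence $\bar H$ has $\gg a^m$ irreducible representations of degree dividing $3^ab$, and (1.2) gives $m\le K+1$.

Now $H^\circ$ is the inverse limit of the groups $\bar H^\circ$, with surjective transition maps. Once $m$ is maximal these maps are isogenies. As fundamental groups are finite, they are eventually isomorphisms. ∎

Let $H$ be tame, and let $L=H^\circ$ have center $Z$ and irreducible root systems $R_1,\dots,R_m$. The character group $Z^*$ is a subgroup of $\Omega=\prod\Omega_{R_i}$. Let $F\subset H$ be the stabilizer of a pinning of $L$. Then $H=LF$ and $L\cap F=Z$, so $F$ is profinite. Let $\Gamma$ be the image of $F$ in the automorphism group of the Dynkin diagram. The kernel $C$ of $F\to\Gamma$ is the centralizer of $L$. It is tame: $LC$ is open and normal in $H$, and an irreducible representation of $C$ gives one of $LC$ on tensoring with one of finitely many fixed $V_\lambda$.

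For a subgroup $\Delta\subset\Gamma$ with inverse image $F_\Delta$, and for $\omega\in Z^*$ fixed by $\Delta$, put
$$\Phi_{\Delta,\omega}=[\Gamma:\Delta]^{-1-s}\sum_W(\dim W)^{-s},$$
where $W$ runs over the irreducible representations of $F_\Delta$ on which $Z$ acts by $\omega$. Every irreducible representation of $C$ on which $Z$ acts by $\omega$ lies under such a $W$. For $\omega\notin Z^*$, put $\Phi_{\Delta,\omega}=0$.

**Lemma 1.3:** *If $\Gamma_\lambda$ denotes the stabilizer of a dominant weight $\lambda$ and $[\lambda]$ its class in $\Omega$, then*
$$\zeta_H=\sum_\lambda(\dim V_\lambda)^{-s}\,\Phi_{\Gamma_\lambda,[\lambda]}.$$

*Proof:* Let $[\lambda]\in Z^*$. The stabilizer of $V_\lambda$ in $H$ is the quotient of $L\rtimes F_{\Gamma_\lambda}$ by the antidiagonal copy of $Z$. We extend $V_\lambda$ to $L\rtimes\Gamma_\lambda$ by letting $\Gamma_\lambda$ fix a highest weight vector. The irreducible representations of the stabilizer over $V_\lambda$ are then the $V_\lambda\otimes W$, with $W$ as in the definition of $\Phi_{\Gamma_\lambda,[\lambda]}$. Inducing to $H$ multiplies degrees by $[\Gamma:\Gamma_\lambda]$, which is also the size of the orbit of $\lambda$. ∎

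**Definition 1.4:** *The* **symbol** *of a tame group $H$ is*
$$\sigma(H)=\sum_{\omega\in Z^*}\Phi_{1,\omega}\prod_{i=1}^m z_{R_i,\omega_i}.$$

This is a polynomial in the $z_b$ whose coefficients are Dirichlet series. If $H$ is connected, each $\Phi_{1,\omega}$ in the sum is $1$, and the substitution $z_b=\zeta_b$ turns $\sigma(H)$ into $\zeta_H$.

## 2. Test degrees

For an irreducible root system $R$, let $d_i$ be the number of positive roots not orthogonal to the fundamental weight $\varpi_i$, and let $d(R)=\min d_i$. A node is *minimal* if $d_i=d(R)$. The tables in [3] give the following values.

| $R$ | $A_r$ | $B_r,C_r$ | $D_r$ | $E_6$ | $E_7$ | $E_8$ | $F_4$ | $G_2$ |
|---|---|---|---|---|---|---|---|---|
| $N=\#R^+$ | $r(r+1)/2$ | $r^2$ | $r^2-r$ | 36 | 63 | 120 | 24 | 6 |
| $d(R)$ | $r$ | $2r-1$ | $2r-2$ | 16 | 27 | 57 | 15 | 5 |

Deleting a minimal node does not disconnect the diagram. Except for $B_2$, $F_4$, and $G_2$, the minimal nodes are conjugate under diagram automorphisms.

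The rank $r$ and the number $d=d(R)$ determine the *family* $\{R,R^\vee\}$. We order the families by increasing $d$ and, for equal $d$, by decreasing rank. Put $\theta=0$ for $A_1$. In all other cases the table shows that $d\ge 2$ and $rd>N$, so
$$\theta:=\frac{r-1}{N-d}>\frac1d.\tag{2.1}$$

**Lemma 2.1:** *Fix $R$ and $0<\eta<1$. If $p$ is a large prime and $x$ is a strictly dominant weight with $p\mid D(x)$, then $D(x)\gg p^d$. If moreover $D(x)\le p^{d+\eta}$, then*
$$x=\kappa p\varpi_i+\nu,$$
*where $i$ is a minimal node, $\kappa>0$, and $\kappa$ and the coordinates of $\nu$ are rational numbers of size $O(p^\eta)$ with bounded denominators. We can arrange that the degree $d$ polynomial $P_x(X)=D(\kappa X\varpi_i+\nu)$ vanishes at $0$.*

*Proof:* Write $x=\sum x_j\varpi_j$, and let $x_i$ be the largest coordinate. Some positive root $\beta$ satisfies $p\mid\beta^\vee(x)$, so $x_i\gg p$. Also
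$$D(x)\gg x_i^{d_i}\prod_{j\ne i}x_j.$$
This proves the lower bound. The upper bound now forces $d_i=d$, $x_i\ll p^{1+\eta}$, and $x_j\ll p^\eta$ for $j\ne i$. Hence $\beta^\vee(\varpi_i)\ne0$. Take $\kappa=\beta^\vee(x)/(p\beta^\vee(\varpi_i))$. Then $\nu_j=x_j$ for $j\neq i$, and $\nu_i$ is determined by $\beta^\vee(\nu)=0$. ∎

We call $x$ *low* if $p\mid D(x)$ and $D(x)\le p^{d+\eta}$. The coefficients of $P_x$ are then $O(p^{N\eta})$, with bounded denominators. A non-zero integer polynomial whose coefficients are less than $p$ in absolute value cannot vanish at $p$. So if $\eta$ is small in terms of $d$, then for low weights $x,x'$ of root systems with the same $d$, and positive integers $a,a'$,
$$aD(x)=a'D(x')\le p^{d+\eta}\ \Longrightarrow\ aP_x=a'P_{x'}.\tag{2.2}$$
In particular, $P_x$ does not depend on any choices.

**Definition 2.2:** *For $0<\delta<1$, a* **$(p,d,\delta)$-polynomial** *is a polynomial $f\in\mathbb Z[X]$ of degree $d$ with $d$ distinct rational roots, one of them $0$, whose coefficients are at most $p^\delta$ in absolute value.*

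Such a polynomial satisfies $\operatorname{ord}_pf(p)=1$.

**Proposition 2.3:** *Let $\mathcal R$ be a family, with invariants $d$ and $\theta$. Let $U_b$ be Dirichlet series, not all zero, indexed by the basic pairs of $\mathcal R$. Let $\mathcal S$ be a finite set of irreducible root systems, none preceding $\mathcal R$, and let $0<\delta<1$.*

*There exist $\eta\in(0,\delta)$ and $e\ge1$ with the following property. For every large prime $p\equiv1\pmod e$, there are $\gg p^{\theta\eta}$ pairwise non-proportional $(p,d,\delta)$-polynomials $f$, each with a positive integer $n\le p^{d+\eta}$ such that $p\mid n\mid f(p)$ and:*

1) *the coefficient of $n^{-s}$ in $\sum_bU_b\,\partial_p\zeta_b$ is non-zero;*

2) *if $\lambda$ is a dominant weight of $R'\in\mathcal S$ and $p\mid\dim V_\lambda\mid n$, then $R'\in\mathcal R$, and no non-trivial diagram automorphism fixes $\lambda$.*

*Proof:* Take $R\in\mathcal R$, choosing $B_r$ rather than $C_r$, and renumber so that node $1$ is minimal. Choose $\eta<\delta/N$ small enough for (2.2).

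We first partition $\Lambda=\Lambda_R$ into sets $\Lambda_1,\dots,\Lambda_h$.

- For $A_1,B_2,E_8,F_4,G_2$, take $h=1$.
- For $B_r$ with $r\ge3$, take $(\mathbb Z+\frac12)^r$, the integer vectors of even sum, and the integer vectors of odd sum.
- Otherwise, take the inverse images of the $\operatorname{Aut}(R)$-orbits in $\Omega_R$.

Each $\Lambda_j$ is stable under $\operatorname{Aut}(R)$ and is a union of cosets of $e\Lambda$ for a suitable $e$. Each also contains a primitive vector of $\Lambda$. In the second case we may use $(\frac12,\dots,\frac12)$, $\varepsilon_1+\varepsilon_2$, and $\varepsilon_1$, and in the third case a minuscule weight or a root.

Let $Y_j$ be the sum of $D(x)^{-s}$ over strictly dominant $x\in\Lambda_j$. For $A_1$ and $B_2$, we have $\zeta_{R,0}=(1-t^r)Y_1$. For $B_r$ with $r\ge3$, the $Y_j$ are $\zeta_{B_r,0}$, $t^r\zeta_{C_r,0}$, $t^r\zeta_{C_r,1}$ in some order. In the remaining cases they are positive integer multiples of the $\zeta_b$. Thus, for all odd $p$,
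$$t^r\sum_bU_b\,\partial_p\zeta_b=\sum_jU'_j\,\partial_pY_j,\tag{2.3}$$
where the $U_j'$ are independent of $p$ and not all zero. Let $a_0$ be the least index at which some $U'_j$ has a non-zero coefficient, and fix such a $j$.

Choose a primitive vector $x^0\in\Lambda_j$. After applying the Weyl group, we may assume its $\varpi_1$-coordinate $k$ is positive. Consider the weights
$$x=kp\varpi_1+\sum_{i\ge2}\nu_i\varpi_i,\qquad 1\le\nu_i\le y,\qquad \nu_i\equiv x_i^0\pmod{ke},$$
where $y$ is a small constant times $p^{\eta/(N-d)}$. For $A_1$ there is just the weight $p\varpi_1$. There are $\gg p^{\theta\eta}$ of these weights. They lie in $\Lambda_j$, satisfy $p\mid D(x)$ and $a_0D(x)\le p^{d+\eta}$, and are primitive if $r\ge2$.

For each $R'$ with $d(R')=d$ and each minimal node $i$ of $R'$, define
$$u_{R',i}:\Lambda_{R'}\otimes\mathbb Q\to\mathbb Q^d,\qquad v\mapsto\Bigl(\frac{\alpha^\vee(v)}{\alpha^\vee(\varpi_i)}\Bigr)_{\alpha^\vee(\varpi_i)>0}.$$
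This map is injective, since the coroots involved span, and it sends $\varpi_i$ to $\mathbf 1=(1,\dots,1)$. For a low weight $x'=\kappa'p\varpi_i+\nu'$, the roots of $P_{x'}$ are the coordinates of $p\mathbf 1-u_{R',i}(x')/\kappa'$. Write $u=u_{R,1}$. By injectivity, at most $d!$ of our weights $x$ give proportional polynomials.

Consider the following finite list of subspaces of $\mathbb Q^d$:

- the hyperplanes on which two coordinates agree;
- for each $(R',i)$ and each diagram automorphism $\gamma$ fixing $i$, including the identity, the image under $u_{R',i}$ of the fixed space of $\gamma$, and its transforms by permutations of coordinates.

All of these contain $\mathbf 1$. Discard $x$ if $u(x)$ lies in a listed subspace which does not contain the whole image of $u$. This imposes non-trivial linear conditions on $\nu$, so it removes $O(y^{r-2})$ weights, and none if $r=1$. Fix a surviving $x$. The roots of $P_x$ are distinct.

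Suppose $x'$ is a low weight of a system $R'$ with $d(R')=d$ and rank at most $r$, and $P_{x'}$ is proportional to $P_x$. Comparing roots gives
$$u(x)/k=\pi\,u_{R',i}(x')/\kappa'\tag{2.4}$$
for a permutation $\pi$. The image of $\pi u_{R',i}$ therefore contains that of $u$. Hence the two images are equal, and $R'\in\mathcal R$. A non-trivial diagram automorphism fixing $x'$ would fix $i$, the position of its only large coordinate. Then $u(x)$ would lie in a listed subspace of dimension less than $r$, so there is no such automorphism.

We claim that, among these weights $x'$ with $R'=R$, those minimizing $D(x')$ lie in $\Lambda_j$. We may assume $h>1$ and, after a diagram automorphism, $i=1$. Put $g=u^{-1}\pi u$, so that $x'=(\kappa'/k)g^{-1}x$. It suffices to prove $g\in\operatorname{Aut}(R)$. For then $\kappa'/k$ is a positive integer by primitivity, $D(x')=(\kappa'/k)^ND(x)$, and the minimum occurs only for $x'=g^{-1}x\in\Lambda_j$.

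The linear maps permuting the coordinate forms of $u$ make up a finite group, which contains $g$ and the stabilizer $W_1$ of $\varpi_1$ in the Weyl group. This group fixes $\varpi_1$. It also fixes the sum of the coordinate forms, whose kernel is $\varpi_1^\perp$ by $W_1$-invariance. Since $W_1$ is absolutely irreducible on $\varpi_1^\perp$, the map $g$ is orthogonal.

Let $\Psi$ be the set of roots not orthogonal to $\varpi_1$. Then $g$ permutes the rational lines through $\Psi$, and, as $\sqrt2$ is irrational, it permutes $\Psi$ itself. Any root $\beta\notin\Psi$ is non-orthogonal to some $\alpha\in\Psi$, and then $\alpha'=s_\alpha\beta\in\Psi$. So $g\beta=s_{g\alpha}(g\alpha')$ is a root, and the claim follows.

Take a minimizing $x'$, and put $n'=a_0D(x')$. A contribution to the $n'$th coefficient of the right side of (2.3) comes from a factorization $n'=aD(x'')$ with $a\ge a_0$ and $x''$ low. By (2.2), $P_{x''}$ is proportional to $P_x$. By minimality and the claim, $a=a_0$ and $x''\in\Lambda_j$. The coefficient is therefore a positive multiple of the $a_0$th coefficient of $U'_j$.

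Now let $n=n'/2^r$, and let $f$ be $a_0P_{x'}$ multiplied by a fixed common denominator. We have proved (1). In (2), Lemma 2.1 gives $d(R')=d$, and (2.2) shows that $P_{\lambda+\rho}$ is proportional to $P_x$. The discussion following (2.4) then applies. ∎

It follows that (1.1) accounts for all relations among the series $\zeta_{R,c}$.

**Corollary 2.4:** *The series $\zeta_b$, for $b$ basic, are algebraically independent over $\mathbb Q[[t]]$.*

*Proof:* Applying $\partial_p$ to a relation of least degree gives $\sum U_b\partial_p\zeta_b=0$ for all odd $p$, with the $U_b$ not all zero. This contradicts Proposition 2.3 for the first family in which some $U_b\ne0$. ∎

## 3. Profinite groups

We use the classification of finite simple groups, the solvability of their outer automorphism groups, and the following known facts.

(a) Let $S$ be simple of Lie type, of absolute rank $l$ over $\mathbb F_q$. If $S$ has a non-trivial projective representation of degree $n$, then $q^l\le n^{O(1)}$ [13]. We have $q^l\le|S|\le|\operatorname{Aut}S|\le q^{O(l^2)}$, and every prime factor of $|S|$ divides $q$ or some $q^i-1$ with $i=O(l)$. For bounded $l$, the group $S$ has $\gg q$ conjugacy classes and $|\operatorname{Out}S|\ll\log q$.

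(b) For each $B$ there exists $J$ such that the following hold for large $m$. A maximal subgroup of $\mathrm{Alt}_m$ of index at most $m^B$ has index $\binom mj$ with $1\le j\le J$ ([7], Theorem 5.2A). A non-trivial irreducible projective representation of degree at most $m^B$ comes from a partition $(m-j,\mu)$ with $1\le j=|\mu|\le J$ ([17], [11]). By the hook formula, the degree attached to any partition $(m-j,\mu)$ is
$$\frac1{h_\mu}\prod_{i=1}^j(m-\mu_i-j+i),\tag{3.1}$$
where the hook product $h_\mu$ divides $j!$.

(c) A permutation group of degree $k$ with no alternating composition factor of degree greater than $m$, where $m\ge5$, has order at most $m^k$ ([15], Corollary 1.5).

The first lemma is a variant of the reduction of Feit and Tits [8]. The second is a rough form of the Jordan bounds of Weisfeiler and Collins [5].

**Lemma 3.1:** *Let $Q\subset\mathrm{GL}_n(\mathbb C)$ be finite and irreducible, and let $S^k$ be a chief factor, with $S$ non-abelian simple. Then $k\le2n$, and one of the following holds:*

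1) *$S$ has a maximal subgroup of index dividing $n$;*

2) *$S$ has a non-trivial irreducible projective representation of degree dividing $n$;*

3) *$S$ is a section of $\mathrm{GL}_a(\mathbb F_\ell)$ for a prime $\ell$ with $\ell^a\le n^2$.*

*Proof:* Some $2$-subgroup of $Q$ maps onto $(\mathbb Z/2)^k$. It is monomial, its diagonal part has $n$ generators, and its permutation part has order at most $2^n$. Thus $k\le2n$.

Choose a minimal subnormal subgroup of $Q$ having $S$ as a composition factor, and replace $Q$ by its image in a non-trivial irreducible constituent. This replaces $n$ by a divisor. Now $Q$ is perfect, $S$ occurs once as a composition factor, and every non-trivial quotient of $Q$ maps onto $S$.

If $Q$ is imprimitive, let $\bar Q$ be a quotient which is a primitive permutation group of degree $b>1$ dividing $n$. If $Q$ is primitive, let $\bar Q=Q/Z(Q)$. Let $\bar M$ be a minimal normal subgroup of $\bar Q$, with inverse image $M$.

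Suppose $\bar M$ is abelian, of order $\ell^a$. In the permutation case, $\ell^a=b$ and $\bar M$ is its own centralizer. In the primitive case, $M$ has center $Z(Q)$ and acts isotypically, so $\ell^a\le n^2$. Moreover $\bar M$ is not central, since $[M,Q,Q]=1$ would give $[M,Q]=1$ by perfectness. In both cases $Q$ acts non-trivially on $\bar M$, which gives (3).

Suppose $\bar M$ is a product of $a$ non-abelian simple groups. Then $2^a\le n$, by the O'Nan–Scott theorem [7] in the permutation case and by tensor decomposition in the primitive case. If $a>1$, then $Q$ permutes the factors non-trivially, and (3) holds with $\ell=2$. If $a=1$, the perfect group $\bar Q$ acts on $\bar M$ by inner automorphisms, so $\bar M$ is a direct factor. Hence $\bar Q=S$, giving (1) or (2). ∎

**Lemma 3.2:** *There is an absolute constant $c_0\ge1$ with the following property. If a finite group $Q\subset\mathrm{GL}_k(\mathbb C)$ has no alternating composition factor of degree greater than $m$, where $m\ge5$, then it has an abelian normal subgroup of index at most $m^{c_0k}$.*

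*Proof:* Write $\mathbb C^k=\bigoplus V_i$, with the summands permuted by $Q$ and as numerous as possible. The stabilizer of $V_i$ acts irreducibly and primitively on it. By (c), the kernel of the permutation action has index at most $m^k$. Its image $N$ in $\mathrm{GL}(V_i)$ is normal in a primitive group, so $Z(N)$ is scalar. It suffices to prove $[N:Z(N)]\le m^{O(a)}$, where $a=\dim V_i$.

All characteristic abelian subgroups of $N$ are scalar. So the Fitting subgroup $N_0$ has class at most $2$, and $[N_0:Z(N)]=a_0^2$, where $a_0$ is the degree of its irreducible constituent. Let $S_1,\dots,S_h$ be the simple quotients of the components of $N$. The generalized Fitting subgroup acts isotypically, so the $S_j$ have non-trivial projective representations of degrees $a_j$ with $a_0a_1\cdots a_h\le a$. Its centralizer in $N$ is $Z(N)$, whence
$$[N:Z(N)]\le e^{O(\log^2a_0)}\,h!\prod_{j=1}^h|\operatorname{Aut}S_j|.$$
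Here the first factor bounds the number of automorphisms of $N_0$ trivial on $Z(N)$.

We have $|\operatorname{Aut}S_j|\le m^{O(a_j)}$. For groups of Lie type this follows from (a), and an alternating $S_j$ has degree both $O(a_j)$ and at most $m$. Since $2^h\le a$ and $\sum_{j\ge1}a_j\le a$, we are done. ∎

For the rest of this section, $C$ is a tame profinite group, $d$ is a positive integer, and $T\to\infty$. Let $\mathcal Q$ be the set of images of $C$ in irreducible representations of degree at most $T^{d+1}$.

If $S^k$ is a non-abelian chief factor of $Q\in\mathcal Q$, let $\bar Q$ denote the group of automorphisms which $Q$ induces on it. This is a quotient of $C$, contained in $\operatorname{Aut}(S)\wr\mathrm{Sym}_k$, with $S^k$ as its only minimal normal subgroup. Let $\chi\ne1$ be an irreducible character of $S$. Let $\hat\chi$ be an irreducible character over $\chi$ of the almost simple group induced on the first factor by its normalizer. This normalizer contains the inertia group of $\chi\otimes1\otimes\dots\otimes1$. Inducing from it, we see that
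$$\bar Q\text{ has an irreducible character of degree }k\hat\chi(1)\text{ over }\chi\otimes1\otimes\dots\otimes1.\tag{3.2}$$

**Lemma 3.3:** *Let $\epsilon=1/(4c_0)$. There exists $J$, depending only on $d$, such that all but $T^{1/2+o(1)}$ primes $p\in[T,2T]$ have the following property. If $Q$ is the image of $C$ in an irreducible representation of degree $n\le T^{d+1}$ divisible by $p$, then $Q$ has a composition factor $\mathrm{Alt}_m$ such that*
$$T^\epsilon\le m\le n+1,\qquad m-c\mid J!\,n\ \text{ for some }0\le c<2J.$$

*Proof:* We exclude the primes dividing some $q^i-1$ with $2\le q\le T^{1/2}$ and $1\le i\le\log^2T$. There are at most $T^{1/2+o(1)}$ of them.

Suppose $p$ divides the order of a composition factor $S$ of Lie type, and apply Lemma 3.1. In cases (1) and (2), fact (a) gives $q^l\le T^{O(1)}$. In case (3), $p$ divides $|\mathrm{GL}_a(\mathbb F_\ell)|$ and $a\ll\log T$, so $\ell>T^{1/2}$ by our exclusion. Then $a$ is bounded, and again $q^l\le|S|\le T^{O(1)}$.

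Thus $l\ll\log T$, the exclusion gives $q>T^{1/2}$, and $l$ is bounded. By (a) and (3.2), $C$ has $\gg q/\log q$ irreducible characters of degree dividing $k|\operatorname{Aut}S|$. This last number is at most $T^{O(1)}$, contrary to (1.2).

Suppose next that $Q$ has no alternating composition factor of degree at least $T^\epsilon$. Then $p$ divides $|Q|$ but not the order of any non-abelian composition factor. Take a smallest quotient $Q_1$ of $Q$ of order divisible by $p$. By the Schur–Zassenhaus theorem, $Q_1=\mathbb F_p^k\rtimes Q_0$, where $Q_0$ has order prime to $p$ and acts faithfully.

This representation of $Q_0$ lifts to characteristic zero. By Lemma 3.2, $Q_0$ has an abelian normal subgroup $A$ of index $b\le p^{k/4}$. As $A$ is abelian and acts semisimply, $|A|<p^k$, so $|Q_1|\le p^{9k/4}$. The number of conjugacy classes of $Q_1$ is at least
$$\max\Bigl(\frac{p^k}{b|A|},\frac{|A|}b\Bigr)\ge\frac{p^{k/2}}b\ge p^{k/4}\ge|Q_1|^{1/9}.$$
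This contradicts (1.2) with $M=|Q_1|$.

So $Q$ has a composition factor $\mathrm{Alt}_m$ with $m\ge T^\epsilon$. Case (3) of Lemma 3.1 would give $m!\le e^{O(\log^2T)}$, which is impossible. In cases (1) and (2), the conclusion follows from (b). ∎

From now on we assume in addition that
$$n\gg\ell^{\,d}\quad\text{whenever a prime }\ell\text{ divides a degree }n\text{ of }C.\tag{3.3}$$
Put $\xi=1/d$ if $d\ge2$, and $\xi=2/3$ if $d=1$. Let $\mathcal M$ be the set of $m\ge T^\epsilon$ for which $\mathrm{Alt}_m$ is a composition factor of a group in $\mathcal Q$.

**Lemma 3.4:** *Uniformly for $M\le T^{d+1}$, the set $\mathcal M$ has at most $M^\xi T^{o(1)}$ elements $m\le M$.*

*Proof:* We first show that a chief factor $\mathrm{Alt}_m^k$ of a group in $\mathcal Q$, with $m\in\mathcal M$, has $k\ll\log^5T$. By Lemma 3.1, $k\le2T^{d+1}$ and $m\le T^{d+1}+1$. Let $j=\lceil\log^3T\rceil$. Then $j$ has more than $k$ partitions $\mu$. The partitions $(m-j,\mu)$ give distinct $\mathrm{Sym}_m$-invariant irreducible characters of $\mathrm{Alt}_m$, and by (3.1) their degrees divide $b=\prod_{0\le c<2j}(m-c)$.

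There are at least $2^{k-1}$ multisets of $k$ such characters. Irreducible characters of $\bar Q$ lying over different multisets are distinct, and their degrees divide $k!(2b)^k$. As $b$ has $O(\log^4T)$ prime factors, (1.2) gives
$$k\ll\log\tau(k!)+\log^5T.$$
Since $\log\tau(k!)=o(k)$, our assertion follows.

Let $m_1,\dots,m_h$ be the elements of $\mathcal M$ up to $M$. Choose corresponding chief factors $\mathrm{Alt}_{m_i}^{k_i}$ and quotients $\bar Q_i$. Every $k_j$ is smaller than every $m_i$, so $\mathrm{Alt}_{m_i}$ is not a composition factor of $\bar Q_j$ for $j\ne i$. The image $Q^*$ of $C$ in $\prod\bar Q_i$ therefore meets each $\bar Q_i$ in a non-trivial normal subgroup. Hence $Q^*$ contains $\prod\mathrm{Alt}_{m_i}^{k_i}$.

Suppose $d\ge2$. By (3.2), $k_i(m_i-1)$ is a degree of $C$. By (3.3), all prime factors of
$$M^*=\prod_i(m_i-1)\,2^{k_i}k_i!$$
are at most $M^{1/d}T^{o(1)}$. Their exponents are at most $T^{O(1)}$, so $\log\tau(M^*)\le M^{1/d}T^{o(1)}$.

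For each subset $I\subset\{1,\dots,h\}$, place the character of degree $m_i-1$ on one copy of $\mathrm{Alt}_{m_i}$ for each $i\in I$, and the trivial character elsewhere. Choosing an irreducible character of $Q^*$ above each of these gives $2^h$ distinct characters of degree dividing $M^*$. Now (1.2) gives the required bound.

If $d=1$, we use all characters of $Q^*$. The logarithm of the number of $\mathrm{Sym}_m$-orbits of irreducible characters of $\mathrm{Alt}_m$ is $\gg\sqrt m$. Therefore
$$h^{3/2}\ll\sum_i\sqrt{m_i}\ll\log\tau(|Q^*|)\ll M\log T.\qquad\blacksquare$$

**Proposition 3.5:** *There exists $\delta\in(0,1/10)$, depending only on $d$, with the following property. Let $C$ be a tame profinite group satisfying (3.3), and let $0<\eta<\delta$. Let $N_p$ be the number of proportionality classes of $(p,d,\delta)$-polynomials $f$ such that $p\mid n\mid f(p)$ for some degree $n\le p^{d+\eta}$ of $C$. Then, after omitting $o(T/\log T)$ primes,*
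$$\sum_{T\le p\le2T}N_p\le T^{\xi(d+\eta)+o(1)}.$$

*Proof:* Omit the exceptional primes of Lemma 3.3. For every pair $(p,f)$ being counted, there are then $m\in\mathcal M$ and $0\le c<2J$ with
$$m\ll T^{d+\eta},\qquad m-c\mid J!f(p).$$

We first show that few primes arise with $m\le T^{d-1/2}$. Fix $g=m-c$ and $f=a\prod_{i=1}^d(a_iX+b_i)$, where $\gcd(a_i,b_i)=1$. The integers $a,a_i,b_i$ are $O(T^\delta)$. If $g\mid J!f(p)$, then $g=g_0g_1\cdots g_d$ with $g_0\mid J!a$ and $g_i\mid a_ip+b_i$.

There are $T^{o(1)}$ such factorizations, and each determines $p$ modulo $\operatorname{lcm}(g_1,\dots,g_d)$. This modulus is at least $gT^{-O(\delta)}$, because for $i\ne j$ the number $\gcd(g_i,g_j)$ divides the non-zero integer $a_ib_j-a_jb_i$. There are $T^{O(\delta)}$ choices of $f$. So by Lemma 3.4 and partial summation, the number of primes in question is at most
$$T^{O(\delta)+o(1)}\sum_{\substack{m\in\mathcal M\\ m\le T^{d-1/2}}}\Bigl(1+\frac Tm\Bigr)\le T^{O(\delta)+o(1)}\bigl(T^{1-1/(2d)}+T^{1-\epsilon/3}\bigr).$$
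The constants in $O(\delta)$ depend only on $d$. We choose $\delta$ so small that this is $o(T/\log T)$, and omit these primes too.

Now $m>T^{d-1/2}$. Since $0<|f(p)/p|\ll T^{d-1+\delta}$, we must have $p\mid m-c$. Thus $(m,c)$ determines $p$ up to a bounded number of choices.

The triple $(m,c,p)$ determines $f$ up to proportionality. Otherwise, eliminating the leading terms of two candidates gives a non-zero integer polynomial $f_0$ of degree less than $d$, with coefficients $O(T^{2\delta})$, such that $m-c\mid J!f_0(p)$. This is impossible, as $0<|f_0(p)|\ll T^{d-1+2\delta}$.

The sum is therefore at most a constant times the number of possible $m$, and Lemma 3.4 applies. ∎

## 4. The main theorem

**Proposition 4.1:** *Let $G$ be a compact Lie group with semisimple identity component, and $H$ a compact group with $\zeta_H=\zeta_G$. Then $H$ is tame and $\sigma(H)=\sigma(G)$.*

*Proof:* Tameness follows from Lemma 1.2. For either group, in the notation of §1, we construct a sequence of polynomials leading from the zeta-function to the symbol. For $I\subset\{1,\dots,m\}$, put
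$$\Pi_I=\sum_{c,\lambda}\ \prod_{i\in I}z_{R_i,c_i}\prod_{i\notin I}(\dim V_{\lambda_i})^{-s}\ \Phi_{\Gamma(I,\lambda),(c,[\lambda])}.\tag{4.1}$$
Here $c$ runs over $\prod_{i\in I}\Omega_{R_i}$, and $\lambda=(\lambda_i)_{i\notin I}$ runs over dominant weights. The group $\Gamma(I,\lambda)$ consists of the elements of $\Gamma$ which fix every node of the factors in $I$ and fix $\lambda$.

Call $I$ *initial* if no factor outside $I$ belongs to a strictly earlier family than a factor in $I$. Let $\Pi_k$ be the sum of the $\Pi_I$ over initial sets of size $k$. Then $\Pi_0$ is the zeta-function, $\Pi_m$ is the symbol, and $\Pi_k\ne0$ exactly when $k\le m$. So it suffices to prove $\Pi_k(G)=\Pi_k(H)$ for all $k$.

Assume this holds for some $k$. We may suppose that at least one group has more than $k$ factors. List the factors of each group in order of family. Let $\mathcal R$ be the earliest family containing the $(k+1)$st factor of one of the groups, and let $d,\theta$ be its invariants. For an odd prime $p$, the Leibniz rule gives
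$$\partial_p\Pi_k=E_p+\sum_I\sum_{i\notin I}\Theta_{I,i}.$$
Here $E_p$ collects the terms in which $\Phi$ is differentiated, and $\Theta_{I,i}$ is obtained by inserting the factor $\operatorname{ord}_p\dim V_{\lambda_i}$ in (4.1). All coefficients are non-negative. For $G$ the group $F$ is finite, so $E_p(G)=0$ for large $p$. Hence
$$E_p(H)=\sum\Theta_{I,i}(G)-\sum\Theta_{I,i}(H).\tag{4.2}$$

By Lemma 2.1, the right side involves $n^{-s}$ only for $n\gg p^d$. Let $C$ be the centralizer of $H^\circ$ in $H$. If $p$ divides a degree $n$ of $C$, then $E_p(H)$ has a positive term of index $O(n)$. Indeed, it suffices to fix one initial set $I$ and, for each $\omega\in Z^*$, one pair $(c,\lambda)$ with $(c,[\lambda])=\omega$. Thus $C$ satisfies (3.3), the finitely many small primes being absorbed in the constant.

For $R_i\in\mathcal R$, let $\Theta'_{I,i}$ be obtained from $\Theta_{I,i}$ by replacing $\Gamma(I,\lambda)$ with its subgroup fixing every node of $R_i$. This subgroup does not depend on $\lambda_i$. Summing over $\lambda_i$ first, we see that $\Theta'_{I,i}$ is the expression (4.1) for $\Pi_{I\cup\{i\}}$, with the single factor $z_{R_i,c_i}$ replaced by $\partial_p\zeta_{R_i,c_i}$. Consequently there are polynomials $\Xi_b$, independent of $p$ and indexed by the basic pairs of $\mathcal R$, such that
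$$\sum\Theta'_{I,i}=\sum_b\Xi_b\,\partial_p\zeta_b,\qquad \sum\Pi_{I\cup\{i\}}=\sum_b\Xi_b\,z_b.\tag{4.3}$$
The sums on the left run over initial $I$ of size $k$ and over $i\notin I$ with $R_i\in\mathcal R$.

We claim that $\Xi_b(G)=\Xi_b(H)$ for all $b$. If not, choose a monomial in the variables $z$ whose coefficients $U_b$ in $\Xi_b(G)-\Xi_b(H)$ are not all zero. Apply Proposition 2.3, with $\delta$ from Proposition 3.5, and with $\mathcal S$ the set of factors of $G$ and $H$ not preceding $\mathcal R$. Let $(f,n)$ be one of the resulting pairs.

A summand of $\Theta_{I,i}$ or $\Theta'_{I,i}$ can contribute to $n^{-s}$ only if $p\mid\dim V_{\lambda_i}$ and $\dim V_\lambda\mid n$. In that case $R_i\in\mathcal R$, and $\lambda_i$ has no diagram symmetry. As $p^2\nmid n$, no other component of $\lambda$ has degree divisible by $p$. Therefore $\Gamma(I,\lambda)$ fixes every node of $R_i$, and the summands of $\Theta_{I,i}$ and $\Theta'_{I,i}$ coincide.

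It follows that the coefficient of our monomial times $n^{-s}$ in (4.2) is the $n$th coefficient of $\sum U_b\partial_p\zeta_b$, which is non-zero. By the definition of $E_p(H)$, for $p>|\Gamma|$ some $F_\Delta$ has a degree divisible by $p$ and dividing $n$. By restriction, so does $C$.

In the notation of Proposition 3.5, we have shown $N_p\gg p^{\theta\eta}$ for all large $p\equiv1\pmod e$. There are $\gg T/\log T$ such primes in $[T,2T]$, so
$$1+\theta\eta\le\xi(d+\eta).$$
For $d\ge2$ this contradicts (2.1), and for $d=1$ it contradicts $\eta<1/10$. The claim is proved.

Let $a$ be the degree of $\Pi_k$ in the variables of $\mathcal R$; it is the same for both groups. The second sum in (4.3) equals $(a+1)\Pi_{k+1}\neq 0$ if the group has a $(k+1)$st factor and it lies in $\mathcal R$. Otherwise the sum is empty. The first alternative holds for one group, so by the claim it holds for both, and $\Pi_{k+1}(G)=\Pi_{k+1}(H)$. ∎

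**Theorem 4.2:** *Let $G$ be a compact Lie group with semisimple identity component, and let $H$ be any compact group with $\zeta_H=\zeta_G$. Then $H$ is a Lie group, and its Lie algebra is isomorphic to that of $G$. If $G$ is connected, so is $H$.*

*Proof:* By Proposition 4.1 the symbols agree. The number of simple factors in a family is the degree of the symbol in the variables of that family. For $n\ge3$, the number of factors $B_n$ is its degree in $z_{B_n,0}$. Hence $G^\circ$ and $H^\circ$ have the same Lie algebra.

Write $\Phi_{1,\omega}=|\Gamma|^{-1-s}\zeta_{C,\omega}$. The coefficient of $\prod z_{R_i,0}$ in $\sigma(H)$ has the form
$$|\Gamma|^{-1-s}\sum_{\omega\in Z^*}g_\omega(t)\,\zeta_{C,\omega},$$
where $g_0=1$ and $g_\omega\in t\mathbb N[[t]]$ for $\omega\ne0$. The least index in this series is $|\Gamma|$. Marking the data of $G$ with primes, we deduce $|\Gamma|=|\Gamma'|$ and
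$$\sum_\omega g_\omega(t)\,\zeta_{C,\omega}=\sum_\omega g'_\omega(t)\,\zeta_{C',\omega}.\tag{4.4}$$

As $C'$ is finite, the indices on the right have bounded odd part. By positivity, the same is true of $\zeta_{C,\omega}$ whenever $g_\omega\ne0$, and in particular of $\zeta_{C,0}=\zeta_{C/Z}$. On integral Dirichlet series with this property, the substitution $s=-2$ is a ring homomorphism to $\mathbb Z_2$.

The group $C$ has countably many irreducible representations. We can thus choose open normal subgroups $N_1\supset N_2\supset\cdots$ with trivial intersection, each meeting $Z$ trivially. The irreducible representations of $C/N_j$ on which $Z$ acts by $\omega$ have squared degrees summing to $[C:ZN_j]$. So (4.4) gives
$$\Bigl(\lim_j\,[C:ZN_j]\Bigr)\sum_\omega g_\omega(4)=[C':Z']\sum_\omega g'_\omega(4)$$
in $\mathbb Z_2$. Both sums are units, so the limit is non-zero.

The orders of the finite quotients of $C/Z$ therefore have bounded $2$-part, and so do the degrees of $C/Z$. Their odd parts are bounded as well. Hence $C/Z$ has finitely many irreducible representations and is finite. Since $[H:H^\circ]=|\Gamma|\,[C:Z]$, the group $H$ is a Lie group.

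If $G$ is connected, then $\Gamma$ is trivial, and the right side of (4.4) is a power series in $t$ with constant term $1$. So every non-trivial irreducible representation of the finite group $H/H^\circ=C/Z$ has even degree. Its order, the sum of the squared degrees, is then odd. As degrees divide the order, the group is trivial. ∎

**Theorem 4.3:** *Let $G$ be a compact connected semisimple Lie group with universal cover $\tilde G$ and irreducible root systems $R_1,\dots,R_m$. A compact group $H$ satisfies $\zeta_H=\zeta_G$ if and only if it is isomorphic to a quotient of $\tilde G$ by a central subgroup and*
$$\sum_{\omega\in Z(G)^*}\prod_{i=1}^mz_{R_i,\omega_i}=\sum_{\omega\in Z(H)^*}\prod_{i=1}^mz_{R_i,\omega_i}\tag{4.5}$$
*as polynomials over $\mathbb Q(t)$.*

*Proof:* Necessity follows from Theorem 4.2 and Proposition 4.1. For sufficiency, substitute $\zeta_b$ for $z_b$. ∎

**Corollary 4.4:** *Let $G$ be a compact connected semisimple Lie group which is almost simple, simply connected, or adjoint. Every compact group with the same zeta-function is isomorphic to $G$. So is every locally compact group whose group von Neumann algebra is isomorphic to that of $G$.*

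*Proof:* If $G$ is simply connected or adjoint, one of $Z(G)^*$ and $Z(H)^*$ contains the other, and (4.5) forces equality. Suppose $G$ is almost simple. The $z_{R,c}$ belonging to different orbits are linearly independent over $\mathbb Q$, so the two subgroups meet each orbit in the same number of elements. Since $\Omega_R$ is cyclic or of order $4$, they are conjugate under a diagram automorphism.

Finally, the von Neumann algebra of a compact group is $\prod_nM_n(\mathbb C)^{r_n}$. If a locally compact group $H$ has such an algebra, its regular representation contains a one-dimensional representation. This character has modulus $1$ and vanishes at infinity, so $H$ is compact. ∎

## 5. Beyond the Gassmann phenomenon

We call two central quotients $G$ and $H$ of $\tilde G$ *Gassmann equivalent* if there is a bijection $Z(G)^*\to Z(H)^*$ which keeps each element in its $\operatorname{Out}(\tilde G)$-orbit. The examples in [14] are of this kind. Gassmann equivalence means that (4.5) holds when only the first of the relations (1.1) is imposed.

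**Proposition 5.1:** *Suppose there is at most one $n\ge1$ for which both $B_n$ and $C_n$ occur in $\tilde G$, with the conventions $B_1=C_1=A_1$ and $B_2=C_2$. Then two central quotients of $\tilde G$ have the same zeta-function if and only if they are Gassmann equivalent.*

*Proof:* It suffices to see that the $z_{R,c}$ which occur, one for each orbit, are algebraically independent over $\mathbb Q$. Those outside the exceptional family are linearly independent forms over $\mathbb Q(t)$, in variables not belonging to that family. Those in the exceptional family outnumber its basic variables by one, and they generate a field containing these variables and $t^n$. ∎

This covers all simply laced groups. Some hypothesis is needed, however.

**Theorem 5.2:** *For suitable $a$ and $b$, the group $\mathrm{SU}(2)^a\times\mathrm{Spin}(5)^b$ has two central quotients which have the same zeta-function but are not Gassmann equivalent.*

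*Proof:* For $U\subset\mathbb F_2^a\times\mathbb F_2^b$, let
$$w(U)=\sum_{(x,y)\in U}u^{|x|}v^{|y|},$$
where $|\cdot|$ counts non-zero coordinates. By Theorem 4.3, we need two subspaces for which these polynomials differ but become equal under the substitution
$$u=\frac t{1-t},\qquad v=\frac{t^2}{1-t^2}.\tag{5.1}$$

Call a rational function *attainable* if it equals $w(O)/w(E)$ for distinct cosets $E,O$ of a subspace of some $\mathbb F_2^a\times\mathbb F_2^b$. The functions $u$ and $v$ are attainable. Interchanging the cosets gives inverses, and the pair $(E_1\times E_2,\,O_1\times O_2)$ gives products. The pair
$$E=(E_1\times E_2)\cup(O_1\times O_2),\qquad O=(E_1\times O_2)\cup(O_1\times E_2)$$
shows that attainable functions are also closed under $f*g=(f+g)/(1+fg)$.

Put
$$f_1=u*\frac vu,\qquad f_2=v\Bigl(\frac v{u^2}*\frac v{u^2}\Bigr),\qquad f_3=\frac{v*f_2}{f_1},\qquad f=\frac{(f_3*f_3)f_3^2}{f_1f_2}.$$
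Under (5.1) these become $2t$, $t^2/(1+t^2)$, $t$, and $1$. On the other hand, for $u=1$ and $v\to0$ they are asymptotic to $1$, $2v^2$, $v$, and $v$. So $f$ is not identically $1$.

Write $f=w(O)/w(E)$ for distinct cosets of a subspace $U_0$. Setting $t=0$ in (5.1) shows that $0\in E$ if and only if $0\in O$. Hence neither coset is $U_0$, and $U_0\cup E$ and $U_0\cup O$ are the required subspaces. ∎

We end with the hypotheses of Theorem 4.2. Semisimplicity is needed because the circle and $\mathbb Z_p$ have the same degrees. The assumption that $G$ is a Lie group is needed even when every $r_n$ is finite.

**Theorem 5.3:** *There exist a non-trivial connected compact group and a profinite group with the same Witten zeta-function.*

*Proof:* For $n\ge6$, the zeta-functions of $\mathrm{SU}(n)$ and $\mathrm{Alt}_{n+1}$ begin with $1+2n^{-s}$ and $1+n^{-s}$ respectively. Consider
$$\prod_{n\ge6}\mathrm{SU}(n)^{a_n}\qquad\text{and}\qquad\prod_{n\ge6}\mathrm{Alt}_{n+1}^{\,b_n}.$$
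The factors of index $n$ leave the earlier coefficients of the two zeta-functions unchanged, and add $2a_n$ and $b_n$ to the $n$th coefficients. We can therefore choose positive integers $a_n$ and $b_n$ successively so that all coefficients agree. ∎
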